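\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A mass threshold for the periodic Davey--Stewartson system]
{The sharp mass threshold for well-posedness of the Davey--Stewartson system with hyperbolic mean flow on the torus}
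\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35R25, 11J06}
\keywords{Davey--Stewartson system; well-posedness; non-existence; small divisors; energy estimate}

\begin{abstract}
We study the Davey--Stewartson system on a rectangular torus when the mean flow solves a wave equation, a case which includes DS~I. For $s>\nolinebreak 3$, we show that the initial value problem is well-posed in $H^s$ near a given datum if and only if its mass is less than an explicit number $M_*$. This number is infinite if the slope of the characteristics is rational, is proportional to a one-sided Diophantine constant if the slope is badly approximable, and is zero otherwise. Below $M_*$, the proof is an energy argument with a Sobolev weight adapted to the small divisors. Above $M_*$, generic data admit no solution in either time direction.
\end{abstract}

\maketitle

\section{Introduction}

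This paper deals with the initial value problem for the Davey--Stewartson system
\begin{equation}
\left\{
\begin{aligned}
&i\dt u+\partial_1^2u+\sigma\partial_2^2u=a|u|^2u+b\,u\,\partial_1\Phi,\\
&\partial_1^2\Phi-\theta^2\partial_2^2\Phi=\partial_1(|u|^2),\\
&u|_{t=0}=\phi
\end{aligned}
\right.
\label{DS}
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. The amplitude $u$ is complex, the mean flow $\Phi$ is real, and $a,b,\sigma,\theta$ are real constants with
\[
b\sigma\neq0,\qquad \theta>0,\qquad \theta^2+\sigma\neq0 .
\]
The system is called elliptic-hyperbolic if $\sigma>0$ and hyperbolic-hyperbolic if $\sigma<0$. The last condition, which is automatic for $\sigma>0$, says that the two spatial operators in \eqref{DS} have no common characteristic. Every rectangular torus is covered by \eqref{DS}: rescaling the torus with periods $2\pi\ell_1$, $2\pi\ell_2$ to $\T^2$ replaces $(a,b,\sigma,\theta)$ by $(\ell_1^2a,\ell_1^2b,\lambda^2\sigma,\lambda\theta)$, where $\lambda=\ell_1/\ell_2$.

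Systems of this type describe packets of water waves \cite{DS74}. The mean flow equation becomes hyperbolic when surface tension is strong \cite{DR77}, and the elliptic-hyperbolic family contains the integrable DS~I equation. We refer to \cite{KS21} for background.

On $\R^2$, Ghidaglia and Saut \cite{GS90} solved the Cauchy problem when the mean flow equation is elliptic. When it is hyperbolic, $\partial_1\Phi$ is one derivative less regular than $|u|^2$. Linares and Ponce \cite{LP93} recovered this derivative for small data by the local smoothing effect; see also \cite{KPV95}. In the elliptic-hyperbolic case, Hayashi \cite{Ha97} removed the smallness assumption, and global small solutions were constructed by Hayashi and Hirata \cite{HH96} and by Chihara \cite{Chi99}.

On the torus, an elliptic mean flow again gives a nonlinearity of order zero; see Godet \cite{Go13}. A hyperbolic mean flow raises two new difficulties. First, there is no local smoothing, so a loss of derivatives can be tolerated only under structural conditions. Such conditions were found for derivative Schr\"odinger equations by Chihara \cite{Chi02} and by Kondo and Okamoto \cite{KO25}, and for quasilinear Hamiltonian equations by Feola and Iandoli \cite{FI22}. Second, inverting the wave operator produces small divisors. For every irrational $\theta$ they cost at least two derivatives, which is the order of the dispersion. To our knowledge, no well-posedness or non-existence result in Sobolev spaces has been available for \eqref{DS}.

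Our purpose is to determine exactly where \eqref{DS} is well-posed. For $k=(k_1,k_2)\in\Z^2$, put
\[
P(k)=k_1^2+\sigma k_2^2,\qquad
K(k)=
\begin{cases}
a+\dfrac{b\,k_1^2}{k_1^2-\theta^2k_2^2}&\text{if }k_1^2\neq\theta^2k_2^2,\\[2mm]
a&\text{if }k_1^2=\theta^2k_2^2 .
\end{cases}
\]
Eliminating $\Phi$ turns \eqref{DS} into
\begin{equation}
i\dt u=P(D)u+Vu,\qquad V=K(D)|u|^2,\qquad u|_{t=0}=\phi .
\label{NLS}
\end{equation}
For irrational $\theta$ this involves no choice. For rational $\theta$ the wave equation can be solved only after the Fourier modes on its two characteristic lines are discarded, and \eqref{NLS} is our interpretation of \eqref{DS}.

\begin{definition}
\label{def:sol}
Let $s>3$, $\phi\in H^s(\T^2)$, and let $I$ be a compact interval containing $0$. A function $u\in L^\infty(I;H^s(\T^2))$ is an \emph{$H^s$ solution on $I$} if $V=K(D)|u|^2$ belongs to $L^\infty(I;L^2(\T^2))$ and
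\[
u(t)=\phi-i\int_0^t\big(P(D)u+Vu\big)(t')\,dt'\qquad\text{for all }t\in I .
\]
The problem is \emph{well-posed in $H^s$ near $\phi$} if there are $T>0$ and a neighborhood $\mathcal U$ of $\phi$ in $H^s(\T^2)$ such that each datum in $\mathcal U$ has exactly one $H^s$ solution on $[-T,T]$, and the solution map is continuous from $\mathcal U$ to $C([-T,T];H^s(\T^2))$.
\end{definition}

A solution is Lipschitz in time with values in $L^2$. Since $V$ is real, it conserves the mass
\[
M(u)=\frac1{(2\pi)^2}\int_{\T^2}|u|^2\,dx .
\]

Let $\{x\}$ be the fractional part of $x$, and set
\[
\nu_\pm(\theta)=\liminf_{q\to\infty}\,q\,\{\pm q\theta\},\qquad
\beta=\frac{\theta^2+\sigma}{b\,\theta}.
\]
For irrational $\theta$, both numbers $\nu_\pm(\theta)$ are finite, because the convergents of $\theta$ lie alternately on either side of it. They are both positive precisely when $\theta$ is \emph{badly approximable}, that is, when $|q\theta-p|\ge c/|q|$ for some $c>0$ and all integers $p$ and $q\neq0$; see \cite{Sc80}. Define
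\begin{equation}
M_*=
\begin{cases}
\infty&\text{if $\theta$ is rational},\\
|\beta|\,\nu_{\sgn\beta}(\theta)&\text{if $\theta$ is badly approximable},\\
0&\text{otherwise}.
\end{cases}
\label{Mstar}
\end{equation}
We can now state the main theorem.

\begin{theorem}
\label{thm:main}
Let $s>3$ and $\phi\in H^s(\T^2)$. The problem \eqref{NLS} is well-posed in $H^s$ near $\phi$ if and only if $M(\phi)<M_*$.
\end{theorem}

What fails above the threshold is existence itself.

\begin{theorem}
\label{thm:non}
Let $s>3$. The set of $\phi\in H^s(\T^2)$ with $M(\phi)>M_*$ for which \eqref{NLS} has an $H^s$ solution on $[0,T]$ or on $[-T,0]$, for some $T>0$, is meagre in $H^s(\T^2)$.
\end{theorem}

Three examples illustrate the statements.
\begin{enumerate}
\item[(a)] DS~I has $\sigma=\theta=1$. On a square torus, and on any torus with commensurable sides, it is well-posed near every datum.
\item[(b)] Let $\sigma=1$ and $\theta=\sqrt3$. The form $p^2-3q^2$ takes the values $1$ and $-2$ infinitely often and never takes the value $-1$. Hence $\nu_+=1/\sqrt3$ and $\nu_-=1/(2\sqrt3)$. The threshold is $M_*=4/3$ for $b=1$ and $M_*=2/3$ for $b=-1$, whatever the value of $a$.
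\item[(c)] Badly approximable numbers form a null set \cite{Sc80}. So, for fixed coefficients and almost every aspect ratio, generic data of any size have no solution.
\end{enumerate}

The value of $M_*$ can be guessed from the constant states. Linearization at a constant of mass $M$ gives modes $e^{\pm\gamma_kt}e^{ik\cdot x}$ with
\begin{equation}
\gamma_k^2=-P(k)\big(P(k)+2MK(k)\big).
\label{gamma}
\end{equation}
This is the usual modulational instability. If $\theta$ is badly approximable and $M>M_*$, it occurs at arbitrarily high frequencies, with rate $\gamma_k\sim|k|^2$. The content of the theorems is that the same threshold governs \emph{all} data, whatever their shape. The reason is that the frequencies at which $K$ has order two are far apart from each other. Each of them acts as a perturbation of finite rank, whose strength depends only on $\|u\|_{L^2}$.

For well-posedness, we take the second variation of the Hamiltonian as an energy, a familiar device for quasilinear Schr\"odinger equations (compare \cite{Po01,FI22}). We modify it away from the characteristics of the mean flow so as to allow $\sigma<0$, and we show that it is coercive up to the mass $M_*$. This controls differences of solutions in $H^1$. Commuting $\jb{D}^{s-1}$ with the equation would lose a derivative at the small divisors. We avoid this loss by constructing an equivalent weight which is constant near each of them. Continuous dependence then follows from slowly growing weights, as in \cite{KTz03}.

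For non-existence, we show that each Fourier coefficient of $|u|^2$ at a small divisor satisfies $\ddot\rho=\gamma_k^2\rho$ up to an error of lower order. Solving the growing mode backward in time gives a constraint on the datum. This way of proving non-existence is used for equations on the circle in \cite{KT18,KO25}. Baire's theorem shows that the constraint is generically violated.

\begin{remark}
We make no claim that the condition $s>3$ is optimal. We do not treat the degenerate case $\theta^2+\sigma=0$, nor existence for individual data of mass exactly $M_*$. Theorem \ref{thm:non} concerns solutions which are as regular as their data.
\end{remark}

Section \ref{sec:mult} contains the estimates for the multiplier $K$. The sufficiency in Theorem \ref{thm:main} is proved in Section \ref{sec:WP}. Theorem \ref{thm:non}, and with it the necessity, is proved in Section \ref{sec:NE}.

Our notation is as follows. The measure on $\T^2$ has total mass one, $\ft f(k)=\int fe^{-ik\cdot x}dx$, and $(f,g)=\RE\int f\cj g\,dx$. We write $\jb k=(1+|k|^2)^{1/2}$ and $|k|_1=|k_1|+|k_2|$. The constants implicit in $\les$ and $\sim$ may depend on $a,b,\sigma,\theta,s$. For $r>1$, the space $H^r(\T^2)$ is an algebra, and
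\begin{equation}
\|\ft f\|_{\ell^1}\les\|f\|_{H^r},\qquad \|fg\|_{H^1}\les_r\|f\|_{H^r}\|g\|_{H^1}.
\label{prod}
\end{equation}

\section{Multiplier estimates}
\label{sec:mult}

The size of the divisor at $k$ is measured by
\[
\delta(k)=\big||k_1|-\theta|k_2|\big| ,
\]
which is a Lipschitz function of $k$. Since $|k_1^2-\theta^2k_2^2|\sim|k|\delta(k)$, we have
\begin{equation}
|K(k)|\les\frac{|k|}{\delta(k)}\quad\text{if }\delta(k)\neq0,\qquad K(k)=a\quad\text{if }\delta(k)=0 .
\label{Kbd}
\end{equation}
Write $(p,q)=(|k_1|,|k_2|)$, and let $|k|\to\infty$ with $0<\delta(k)\to0$. Then $P(k)=(\theta^2+\sigma+o(1))q^2$ and $K(k)=(1+o(1))\,b\theta q/(2(p-\theta q))$. Therefore
\begin{equation}
|P(k)|\sim|k|^2,\qquad -\frac{P(k)}{2K(k)}=(1+o(1))\,\beta\,q\,(q\theta-p).
\label{ratio}
\end{equation}

In the rest of this section and in Section \ref{sec:WP}, we fix $s>3$ and assume that $M_*>0$. Thus $\theta$ is rational or badly approximable. In either case $\delta(k)\ges1/|k|$ whenever $\delta(k)\neq0$, and so
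\begin{equation}
|K(k)|\les\jb k^2 .
\label{K2}
\end{equation}
If $\theta^2+\sigma<0$, we replace $(t,P,K)$ by $(-t,-P,-K)$ in these two sections. This preserves \eqref{NLS} and \eqref{Kbd}--\eqref{K2}. With this convention, there is $c_0>0$ such that $P(k)\ges|k|^2$ on the cone
\[
\Gamma=\{k\in\Z^2:\delta(k)\le c_0|k|\}.
\]
Set $\wt P(k)=P(k)$ for $k\in\Gamma$ and $\wt P(k)=|k|^2$ for $k\notin\Gamma$. Then $\wt P(k)\sim|k|^2$ on $\Z^2$.

The second-order part of the linearized nonlinearity is the $\R$-linear operator
\[
B_uw=2u\,K(D)\RE(\cj uw).
\]
As $K$ is real and even,
\begin{equation}
(B_uw,w')=2\big(K(D)\RE(\cj uw),\RE(\cj uw')\big).
\label{Bsym}
\end{equation}
Hence $B_u$ is symmetric, and \eqref{prod} and \eqref{K2} give
\begin{equation}
|(B_uw,w')|\les\|u\|_{H^2}^2\|w\|_{H^1}\|w'\|_{H^1}.
\label{Bbd}
\end{equation}
The threshold enters through the next inequality.

\begin{proposition}
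\label{prop:coer}
Let $0\le M_0<M_*$ and $A\ge1$. There are $c_1,C_1>0$ such that
\[
\big(\wt P(D)w+B_uw,w\big)\ge c_1\|w\|_{H^1}^2-C_1\|w\|_{L^2}^2
\]
for all $w\in H^1(\T^2)$ and all $u$ with $M(u)\le M_0$ and $\|u\|_{H^2}\le A$.
\end{proposition}

\begin{proof}
Put $\kappa=1/(2M_*)$, so that $2M_0\kappa<1$. Let $\eps\in(0,1)$ and $L\ge1$. For $N_0\ge1$ define
\[
S=\{k\in\Z^2:|k|>N_0,\ |K(k)|>\eps|k|^2\}.
\]
We claim that, if $N_0$ is large in terms of $\eps$ and $L$, then
\begin{enumerate}
\item[(i)] distinct points of $S$ are at distance greater than $2L$;
\item[(ii)] $-K(k)\le(\kappa+\eps)\wt P(k+n)$ for $k\in S$ and $|n|\le L$.
\end{enumerate}
By \eqref{Kbd}, the points of $S$ satisfy $0<\delta(k)\les1/(\eps|k|)$. If $\theta$ is rational, $S$ is therefore empty for large $N_0$. Suppose that $\theta$ is badly approximable. Two distinct points $k,k'\in S$ with $|k-k'|\le2L$ lie in the same quadrant. Hence
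\[
1/L\les\delta(k-k')\le\delta(k)+\delta(k')\les1/(\eps N_0),
\]
which is impossible for large $N_0$. This proves (i). Next, let $k\in S$ with $K(k)<0$. Since $P(k)>0$, \eqref{ratio} shows that $\beta q(q\theta-p)$ is positive. By \eqref{Mstar} it is then at least $M_*-o(1)$ as $N_0\to\infty$. Thus $-K(k)\le(\kappa+o(1))P(k)$. Moreover $k+n\in\Gamma$ and $P(k+n)=(1+o(1))P(k)$ for $|n|\le L$. This proves (ii).

Let $K_-=\max(-K,0)$ and $\|f\|_*^2=\sum_kK_-(k)|\ft f(k)|^2$. This seminorm is bounded by $C\|f\|_{H^1}$. As $K_-$ is even, we also have $\|\RE f\|_*\le\|f\|_*$. Let $v$ be the part of $u$ with frequencies $|n|\le L$. By \eqref{prod},
\[
\|\cj vw\|_{H^1}\les A\|w\|_{H^1},\qquad \|(\cj u-\cj v)w\|_{H^1}\les L^{-1/2}A\|w\|_{H^1}.
\]
It follows from \eqref{Bsym} that
\begin{equation}
-(B_uw,w)\le2\|\cj uw\|_*^2\le2\|\cj vw\|_*^2+CL^{-1/2}A^2\|w\|_{H^1}^2 .
\label{co1}
\end{equation}
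In $\|\cj vw\|_*^2$, the frequencies $|k|\le N_0$ contribute at most $CN_0^2A^2\|w\|_{L^2}^2$. The other frequencies outside $S$ contribute at most $C\eps A^2\|w\|_{H^1}^2$. On $S$ we use the Cauchy--Schwarz inequality in the form
\[
|\ft{\cj vw}(k)|^2\le M_0\sum_{|n|\le L}|\ft w(k+n)|^2 .
\]
By (i) and (ii), the contribution of $S$ is at most $M_0(\kappa+\eps)(\wt P(D)w,w)$. Together with \eqref{co1}, this gives
\begin{align*}
\big(\wt P(D)w+B_uw,w\big)
&\ge\big(1-2M_0(\kappa+\eps)\big)\big(\wt P(D)w,w\big)\\
&\quad-CA^2(\eps+L^{-1/2})\|w\|_{H^1}^2-CN_0^2A^2\|w\|_{L^2}^2 .
\end{align*}
Here $C$ is independent of $\eps$ and $L$. Since $\wt P(k)\sim|k|^2$, it remains to take $\eps$ small and $L$ large.
\end{proof}

Replacing $P$ by $\wt P$ is harmless, because $B_u$ has order zero outside $\Gamma$.

\begin{lemma}
\label{lem:cone}
For $u\in H^s(\T^2)$ and $w\in H^3(\T^2)$,
\[
\big|\big((\wt P-P)(D)w,\,iB_uw\big)\big|\les\|u\|_{H^s}^2\|w\|_{H^1}^2 .
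\]
\end{lemma}

\begin{proof}
Put $z=\RE(\cj uw)$, so that $\ft{B_uw}(j)=2\sum_k\ft u(j-k)K(k)\ft z(k)$. Let $j\notin\Gamma$, and let $c>0$ be small. If $|j-k|\le c|j|$, then $\delta(k)\ges|k|\sim|j|$, and $\jb j|K(k)|\les\jb k$ by \eqref{Kbd}. Otherwise $\jb j+\jb k\les\jb{j-k}$, and \eqref{K2} gives $\jb j|K(k)|\les\jb{j-k}^s\jb k^{3-s}$. By Young's inequality and $s>3$,
\begin{align*}
\big\|\jb j\,\ft{B_uw}(j)\big\|_{\ell^2(\Z^2\setminus\Gamma)}
&\les\|\ft u\|_{\ell^1}\|z\|_{H^1}+\|u\|_{H^s}\big\|\jb k^{3-s}\ft z\big\|_{\ell^1}\\
&\les\|u\|_{H^s}\|z\|_{H^1}\les\|u\|_{H^s}^2\|w\|_{H^1}.
\end{align*}
The lemma follows, since $\wt P-P$ vanishes on $\Gamma$ and is $O(|j|^2)$.
\end{proof}

We turn to the construction of the weight. Call a sequence $\omega=(\omega_j)_{j\ge0}$ \emph{admissible} if $\omega_0=1$ and $\omega_j\le\omega_{j+1}\le2\omega_j$. Put $\omega(0)=1$, and $\omega(k)=\omega_j$ for $2^j\le|k|_1<2^{j+1}$. Define
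\[
\|f\|_{H^s_\omega}=\big\|\jb k^s\omega(k)\ft f(k)\big\|_{\ell^2}.
\]
Fix $\alpha$ with $0<\alpha<s-3$.

\begin{lemma}
\label{lem:weight}
For each admissible $\omega$ there is an even function $m:\Z^2\to(0,\infty)$ such that
\begin{gather}
m(k)\sim\jb k^{s-1}\omega(k),\label{m1}\\
|K(k)|\,|m(k+n)-m(k)|\les\jb n^{2+\alpha}m(k)\qquad\text{for }|n|\le|k|/4 .\label{m2}
\end{gather}
The implicit constants do not depend on $\omega$.
\end{lemma}

\begin{proof}
Let $\eps_0>0$ be small. Call an integer $\ell\ge1$ \emph{bad} if there is $k\in\Z^2$ with
\begin{equation}
0<\delta(k)\big(1+\big||k|_1-\ell\big|\big)^{1+\alpha}\le\eps_0 ,
\label{bad}
\end{equation}
and \emph{good} otherwise. We first show that, for each $N=2^j$, at least half of the integers in $[N,2N)$ are good.

If $\theta$ is rational, there are no bad integers once $\eps_0$ is small. Let $\theta$ be badly approximable, and suppose that \eqref{bad} holds with $\ell\in[N,2N)$. We may assume that $k_1,k_2\ge0$. From $\delta(k)\ges1/|k|$ we get $||k|_1-\ell|\les\eps_0|k|$. Hence $|k|_1\le4N$, and in turn $\delta(k)\ges1/N$.

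Sort such points $k$ according to the dyadic number $d\le2\eps_0$ for which $d/2<\delta(k)\le d$. The difference $n$ of two distinct points in the same class satisfies $|n_1-\theta n_2|\le2d<1$. Therefore $n_2\neq0$, and $|n_2|\ges1/d$. A nonempty class thus has $O(1+Nd)=O(Nd)$ elements. Each element satisfies \eqref{bad} for $O((\eps_0/d)^{1/(1+\alpha)})$ integers $\ell$. The number of bad integers in $[N,2N)$ is consequently at most
\[
C\sum_{d\le2\eps_0}Nd\,(\eps_0/d)^{1/(1+\alpha)}\le C_\alpha\,\eps_0N .
\]
We fix $\eps_0$ so that this is at most $N/2$.

Define a nondecreasing function $\mu$ on the nonnegative integers as follows. Let $\mu(0)=1$ and $\mu(2^j)=2^{(s-1)j}\omega_j$. For $\ell\in[2^j,2^{j+1})$, let $\mu(\ell+1)-\mu(\ell)$ be zero if $\ell$ is bad, and let it take one common value at all the good $\ell$. By the first step,
\[
0\le\mu(\ell+1)-\mu(\ell)\les\mu(\ell)/\ell\qquad\text{for }\ell\ge1 .
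\]
Set $m(k)=\mu(|k|_1)$. Then \eqref{m1} holds, and
\[
|m(k+n)-m(k)|\les m(k)\,|n|/|k|\qquad\text{for }0<|n|\le|k|/4 .
\]
This gives \eqref{m2} if $\delta(k)=0$. Suppose that $\delta(k)\neq0$ and $m(k+n)\neq m(k)$. Then there is a good $\ell$ with $||k|_1-\ell|\le|n|_1$, so $\delta(k)\ges\jb n^{-1-\alpha}$. By \eqref{Kbd}, $|K(k)|\les|k|\jb n^{1+\alpha}$, and \eqref{m2} follows again.
\end{proof}

For this weight, the commutator with the nonlinearity loses no derivative.

\begin{proposition}
\label{prop:comm}
Let $\omega$ and $m$ be as in Lemma \ref{lem:weight}. Let $u$ be a trigonometric polynomial, $V=K(D)|u|^2$, and $w=m(D)u$. Then
\[
\|m(D)(Vu)-B_uw\|_{H^1}\les\|u\|_{H^s}^2\|w\|_{H^1}.
\]
\end{proposition}

\begin{proof}
By \eqref{prod} and \eqref{K2},
\[
\|Vw\|_{H^1}\les\|V\|_{H^{s-2}}\|w\|_{H^1}\les\|u\|_{H^s}^2\|w\|_{H^1}.
\]
The $k$th Fourier coefficient of $m(D)(Vu)-B_uw-Vw$ is
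\[
\sum_{\xi-\eta+\zeta=k}\mathfrak m(\xi,\eta,\zeta)\,\ft u(\xi)\,\cj{\ft u(\eta)}\,\ft u(\zeta),
\]
where
\[
\mathfrak m(\xi,\eta,\zeta)=K(\xi-\eta)\big(m(k)-m(\xi)-m(\eta)-m(\zeta)\big).
\]
Let $k^*$ and $k^{**}$ be the longest and the second longest of $\xi,\eta,\zeta$. We claim that
\begin{equation}
|\mathfrak m(\xi,\eta,\zeta)|\les m(k^*)\jb{k^{**}}^{2+\alpha}.
\label{sym}
\end{equation}
From \eqref{m1} and $s>3$,
\begin{equation}
\jb{j'}^{-2}m(j')\les\jb j^{-2}m(j)\qquad\text{for }|j'|\le3|j| .
\label{mono}
\end{equation}
In particular, all four values of $m$ in $\mathfrak m$ are $O(m(k^*))$. If $|k^*|\le8|k^{**}|$ or $k^*=\zeta$, then $|K(\xi-\eta)|\les\jb{k^{**}}^2$, and \eqref{sym} follows.

Suppose that $k^*=\xi$ and $|\xi|>8|k^{**}|$, and put $h=\xi-\eta$. Then $k=h+\zeta$ and $\xi=h+\eta$, with $|\eta|,|\zeta|\le|h|/4$. Two applications of \eqref{m2} give
\[
|K(h)|\,|m(k)-m(\xi)|\les\jb{k^{**}}^{2+\alpha}m(\xi).
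\]
By \eqref{K2} and \eqref{mono},
\[
|K(h)|\big(m(\eta)+m(\zeta)\big)\les\jb\xi^2m(k^{**})\les\jb{k^{**}}^2m(\xi).
\]
So \eqref{sym} holds in this case. The case $k^*=\eta$ is identical, since $m$ is even and $-\eta=h-\xi$.

Finally, $\jb k\les\jb{k^*}$. By \eqref{sym} and Young's inequality,
\[
\|m(D)(Vu)-B_uw-Vw\|_{H^1}\les\|w\|_{H^1}\big\|\jb k^{2+\alpha}\ft u\big\|_{\ell^1}\|\ft u\|_{\ell^1}.
\]
The last two factors are $O(\|u\|_{H^s})$, because $s>3+\alpha$.
\end{proof}

\section{Well-posedness}
\label{sec:WP}

We now prove that \eqref{NLS} is well-posed near every datum with $M(\phi)<M_*$. If $u$ is a solution, then so is $\cj{u(-t)}$, with datum $\cj\phi$. It is therefore enough to work with $t\ge0$. By \eqref{K2}, the map $u\mapsto P(D)u+uK(D)|u|^2$ is continuous from $H^s$ to $H^{s-2}$, and
\begin{equation}
\|P(D)u\|_{H^{s-2}}+\big\|uK(D)|u|^2\big\|_{H^{s-2}}\les\|u\|_{H^s}+\|u\|_{H^s}^3 .
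\label{rhs}
\end{equation}

\subsection{Energy estimates}

Let $\Pi_N$ be the projection onto the frequencies $|k|\le N$, with $\Pi_\infty$ the identity.

\begin{proposition}
\label{prop:lin}
Let $M_0<M_*$, $A,R\ge1$, and $N\in\N\cup\{\infty\}$. Suppose that $u\in C([0,T];H^s)\cap C^1([0,T];H^{s-2})$ satisfies
\[
M(u(t))\le M_0,\qquad\|u(t)\|_{H^2}\le A,\qquad\|u(t)\|_{H^s}+\|\dt u(t)\|_{H^{s-2}}\le R
\]
on $[0,T]$. Let $G\in C([0,T];H^1)$, and let $w\in C([0,T];H^3)\cap C^1([0,T];H^1)$ satisfy
\[
w=\Pi_Nw,\qquad i\dt w=P(D)w+\Pi_N(B_uw+G).
\]
Then, for $t\in[0,T]$,
\[
\|w(t)\|_{H^1}^2\le C_2\|w(0)\|_{H^1}^2+C_3\int_0^t\big(\|w\|_{H^1}^2+\|G\|_{H^1}^2\big)\,dt' .
\]
Here $C_2$ depends only on $M_0$ and $A$, and $C_3$ only on $M_0$, $A$ and $R$.
\end{proposition}

\begin{proof}
With $C_1$ from Proposition \ref{prop:coer}, set
\[
E(t)=\big(\wt P(D)w+B_uw,w\big)+C_1\|w\|_{L^2}^2 .
\]
By Proposition \ref{prop:coer} and \eqref{Bbd}, $E$ is comparable to $\|w\|_{H^1}^2$, with constants depending only on $M_0$ and $A$. From \eqref{Bsym},
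\begin{align*}
\frac{dE}{dt}
&=4\big(K(D)\RE(\cj{\dt u}\,w),\RE(\cj uw)\big)+2C_1(w,\dt w)\\
&\quad+2\big(\wt P(D)w+B_uw,\dt w\big).
\end{align*}
The first term is $O(R^2\|w\|_{H^1}^2)$, by \eqref{K2} and \eqref{prod} with $r=s-2>1$. In the second term, $(w,\dt w)=-(w,iB_uw+iG)$, which is controlled by \eqref{Bbd}.

For the third term, put $X=P(D)w+\Pi_NB_uw$ and $\Lambda=(\wt P-P)(D)$. Then
\[
\dt w=-iX-i\Pi_NG,\qquad \Pi_N\big(\wt P(D)w+B_uw\big)=X+\Lambda w .
\]
We have $(X,iX)=0$. Also $(\Lambda w,iP(D)w)=0$, since both multipliers are real. Hence
\[
\big(\wt P(D)w+B_uw,\dt w\big)=-(\Lambda w,iB_uw)-\big(\wt P(D)w+B_uw,i\Pi_NG\big).
\]
Lemma \ref{lem:cone} and \eqref{Bbd} bound the two terms on the right. Altogether, $dE/dt\le C(M_0,A,R)(\|w\|_{H^1}^2+\|G\|_{H^1}^2)$, and we integrate in time.
\end{proof}

\begin{proposition}
\label{prop:uniq}
If $M(\phi)<M_*$, then \eqref{NLS} has at most one $H^s$ solution on $[0,T]$.
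\end{proposition}

\begin{proof}
Let $u_1,u_2$ be two solutions, with potentials $V_1,V_2$. Fix $s'\in(3,s)$. By interpolation and the equation, $u_1,u_2\in C([0,T];H^{s'})\cap C^1([0,T];H^{s'-2})$. Put $u=(u_1+u_2)/2$ and $w=u_1-u_2$. Since $|u_1|^2-|u_2|^2=2\RE(\cj uw)$, we have
\[
i\dt w=P(D)w+B_uw+G,\qquad G=\tfrac12(V_1+V_2)w .
\]
Conservation of mass gives $M(u(t))\le M(\phi)$, and \eqref{prod} gives $\|G\|_{H^1}\le C\|w\|_{H^1}$. Proposition \ref{prop:lin}, with $s'$ in place of $s$, and Gronwall's inequality show that $w=0$.
\end{proof}

For $N\in\N$, let $u_N=\Pi_Nu_N$ solve the finite-dimensional system
\[
i\dt u_N=P(D)u_N+\Pi_N\big(u_NK(D)|u_N|^2\big),\qquad u_N|_{t=0}=\Pi_N\phi .
\]
This system conserves mass. Hence $u_N$ is global, and $M(u_N(t))\le M(\phi)$.

\begin{proposition}
\label{prop:apriori}
Let $M_0<M_*$ and $A\ge1$. There are $T,C>0$ such that
\[
\sup_{t\in[0,T]}\|u_N(t)\|_{H^s_\omega}\le C\|\phi\|_{H^s_\omega}
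\]
for all $N\in\N$, all admissible $\omega$, and all $\phi$ with $M(\phi)\le M_0$ and $\|\phi\|_{H^s}\le A$.
\end{proposition}

\begin{proof}
Let $R>A$, and suppose that $\|u_N\|_{H^s}\le R$ on $[0,T']$. By \eqref{rhs}, $\|\dt u_N\|_{H^{s-2}}\le C(R)$ there. Interpolation between $H^1$ and $H^3$ gives
\[
\|u_N(t)-u_N(0)\|_{H^2}\le C(R)\,t^{1/2}.
\]
Thus $\|u_N\|_{H^2}\le A+1$ on $[0,T']$, provided that $T'\le T_1(R)$ for a suitable $T_1(R)>0$.

Let $m$ be the weight of Lemma \ref{lem:weight}, and put $w=m(D)u_N$. Then $\|w\|_{H^1}\sim\|u_N\|_{H^s_\omega}$. By Proposition \ref{prop:comm},
\[
i\dt w=P(D)w+\Pi_N(B_{u_N}w+G),\qquad\|G\|_{H^1}\les R^2\|w\|_{H^1}.
\]
Proposition \ref{prop:lin} and Gronwall's inequality yield
\begin{equation}
\|u_N(t)\|_{H^s_\omega}\le C_4e^{C_5t}\|\phi\|_{H^s_\omega}\qquad\text{for }t\in[0,T'] .
\label{gron}
\end{equation}
The constant $C_4\ge1$ depends only on $M_0$ and $A$, while $C_5$ depends also on $R$.

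Take $R=4C_4A$, and choose $T\le T_1(R)$ with $e^{C_5T}\le2$. If $T'\le T$, then \eqref{gron} with $\omega\equiv1$ improves the bound $R$ to $R/2$. By continuity, the assumption $\|u_N\|_{H^s}\le R$ holds on all of $[0,T]$. Hence so does \eqref{gron}, for every admissible $\omega$.
\end{proof}

\subsection{Existence and continuity of the solution map}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
A datum of mass less than $M_*$ lies in the interior of the set
\[
\mathcal U=\{\phi\in H^s:M(\phi)\le M_0,\ \|\phi\|_{H^s}\le A\}
\]
for some $M_0<M_*$ and $A\ge1$. Let $T$ be given by Proposition \ref{prop:apriori}.

Let $\mathcal C\subset\mathcal U$ be compact in $H^s$. Choose integers $0=j_0<j_1<\cdots$ such that, for $i\ge1$, the part of each $\phi\in\mathcal C$ with $|k|_1\ge2^{j_i}$ has $H^s$ norm at most $4^{-i}$. Put $\omega_j=2^i$ for $j_i\le j<j_{i+1}$. Then $\omega$ is admissible, $\omega_j\to\infty$, and $\mathcal C$ is bounded in $H^s_\omega$.

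By Proposition \ref{prop:apriori} and \eqref{rhs}, the functions $u_N$ with $N\in\N$ and $\phi\in\mathcal C$ are bounded in $C([0,T];H^s_\omega)\cap C^1([0,T];H^{s-2})$. The embedding $H^s_\omega\subset H^s$ is compact. By the Arzel\`a--Ascoli theorem, all these functions lie in one compact subset $\mathcal K$ of $C([0,T];H^s)$.

For fixed $\phi\in\mathcal C$, any limit point of $(u_N)$ in $\mathcal K$ solves \eqref{NLS}. By Proposition \ref{prop:uniq}, it is the only $H^s$ solution. Taking $\mathcal C=\{\phi\}$ gives existence for every $\phi\in\mathcal U$.

Now let $\phi_n\to\phi$ in $\mathcal U$, and take $\mathcal C=\{\phi\}\cup\{\phi_n:n\in\N\}$. The solutions with data $\phi_n$ belong to $\mathcal K$, and each of their limit points is a solution with datum $\phi$. By uniqueness, the whole sequence converges to that solution in $C([0,T];H^s)$.
\end{proof}

\section{Non-existence}
\label{sec:NE}

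Throughout this section $s>3$ and $M_*<\infty$, so $\theta$ is irrational. We return to the original signs of $P$ and $K$, and we write
\[
P(k,n)=k_1n_1+\sigma k_2n_2 .
\]
Fix a sequence $\Sigma$ of points $k=(p,q)\in\N^2$ with $q\to\infty$ as follows.
\begin{itemize}
\item Case 1: $\theta$ is badly approximable. We require that $\beta q(q\theta-p)\to M_*$.
\item Case 2: $\theta$ is not badly approximable. We require that $p$ and $q$ be coprime and that $q|q\theta-p|\to0$.
\end{itemize}
Limits in $k$ are always taken along $\Sigma$. In both cases $0<\delta(k)\to0$.

Let $R\ge1$ and $M\ge M_*+1/R$, and define $\gamma_k^2$ by \eqref{gamma}. By \eqref{ratio}, the ratio $-P(k)/(2K(k))$ tends to $M_*$. Hence, uniformly in such $M$,
\begin{equation}
\begin{aligned}
&\gamma_k^2\ge c(R)|k|^4\ \text{ for large }k&&\text{in Case 1},\\
&|\gamma_k^2|/|k|^4\to\infty&&\text{in Case 2}.
\end{aligned}
\label{glow}
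\end{equation}
For $\phi\in H^s$ with $M=M(\phi)\ge M_*+1/R$ and large $k\in\Sigma$, put
\[
Z_k(\phi)=\sum_{n\in\Z^2}\big(1-i\tau_kP(k,k+2n)\big)\,\ft\phi(n+k)\,\cj{\ft\phi(n)} .
\]
Here $\tau_k=1/\gamma_k>0$ in Case 1, and $\tau_k=0$ in Case 2. The functional $Z_k$ is continuous on this closed set of data.

Let $\mathcal F_R$ be the set of $\phi\in H^s$ with $M(\phi)\ge M_*+1/R$ for which \eqref{NLS} has an $H^s$ solution on $[0,1/R]$ satisfying
\begin{equation}
\|u\|_{L^\infty H^s}+\|V\|_{L^\infty L^2}\le R .
\label{Rbd}
\end{equation}
Solvability imposes the following constraint on the data.

\begin{theorem}
\label{thm:nec}
For every $R\ge1$,
\[
\lim_{k\in\Sigma}\ \sup_{\phi\in\mathcal F_R}|k|^s|Z_k(\phi)|=0 .
\]
\end{theorem}

Assuming this for the moment, we finish the proofs of the main results.

\begin{proof}[Proof of Theorem \ref{thm:non}]
By time reversal, it suffices to show that each $\mathcal F_R$, $R\in\N$, is nowhere dense. Suppose that the closure of $\mathcal F_R$ has an interior point $\psi$. We may assume that $\psi$ is a trigonometric polynomial. Since $M(\psi)>0$, there is $n_0$ with $\ft\psi(n_0)\neq0$. For a small fixed $\eps>0$ and all large $k\in\Sigma$, the function
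\[
\psi_k=\psi+\eps|k|^{-s}e^{i(k+n_0)\cdot x}
\]
belongs to the closure of $\mathcal F_R$. By continuity of $Z_k$ and Theorem \ref{thm:nec}, we have $|k|^s|Z_k(\psi_k)|\to0$.

On the other hand, for large $k$ only the term $n=n_0$ contributes to $Z_k(\psi_k)$. As $\tau_k$ is real,
\[
|k|^s|Z_k(\psi_k)|=\eps\,|\ft\psi(n_0)|\,\big|1-i\tau_kP(k,k+2n_0)\big|\ge\eps\,|\ft\psi(n_0)| .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
If $M(\phi)\ge M_*$, every neighborhood of $\phi$ contains a nonempty open set on which $M>M_*$. By Theorem \ref{thm:non} and Baire's theorem, this set contains data with no solution.
\end{proof}

\subsection{An equation for the density}

Fix $R\ge1$. Let $\phi\in\mathcal F_R$, let $u$ be a solution on $[0,1/R]$ satisfying \eqref{Rbd}, and put $M=M(\phi)$. Constants may now depend on $R$, but not on $u$. Write
\[
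u_n=\ft u(t,n),\qquad V_n=\ft V(t,n),\qquad\rho_k=\ft{|u|^2}(t,k)=\sum_nu_{n+k}\,\cj{u_n}.
\]
Then $\rho_0=M$ and $V_k=K(k)\rho_k$.

\begin{proposition}
\label{prop:ode}
For $k\in\Sigma$, the function $\rho_k$ belongs to $W^{2,\infty}(0,1/R)$, and
\begin{gather}
\dot\rho_k=-i\sum_nP(k,k+2n)\,u_{n+k}\,\cj{u_n},\label{rho1}\\
|\rho_k|\les|k|^{-s},\qquad|\dot\rho_k|\les|k|^{2-s}.\label{rhobd}
\end{gather}
Moreover,
\begin{equation}
\ddot\rho_k=\gamma_k^2\rho_k+e_k,\qquad\|e_k\|_{L^\infty}\le\eps_k|k|^{4-s},
\label{ode}
\end{equation}
where $\eps_k\to0$ and $\eps_k$ is independent of $\phi$ and $u$.
\end{proposition}

\begin{proof}
Put $p_n=P(n+k)-P(n)=P(k,k+2n)$. By \eqref{NLS},
\[
\dt(u_{n+k}\cj{u_n})=-ip_nu_{n+k}\cj{u_n}-i\,\ft{Vu}(n+k)\,\cj{u_n}+i\,u_{n+k}\,\cj{\ft{Vu}(n)} .
\]
We have $V,Vu\in L^\infty L^2$ and $\jb nu_n\in L^\infty\ell^1$. Hence all the series below converge absolutely and may be integrated in time term by term.

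When we sum over $n$, the terms containing $V$ cancel, since $V$ is real. This gives \eqref{rho1}. To differentiate once more, note that
\begin{align*}
&\sum_np_n\Big(\ft{Vu}(n+k)\,\cj{u_n}-u_{n+k}\,\cj{\ft{Vu}(n)}\Big)\\
&\qquad=\sum_{n,j}(p_n-p_{n-j})\,V_j\,u_{n+k-j}\,\cj{u_n}
=2\sum_jP(k,j)\,V_j\,\rho_{k-j}.
\end{align*}
Therefore
\[
\ddot\rho_k=-\sum_np_n^2\,u_{n+k}\,\cj{u_n}-2\sum_jP(k,j)\,V_j\,\rho_{k-j}.
\]
We have $p_n^2=P(k)^2+4P(k,n)P(k,n+k)$, and the term $j=k$ of the last sum equals $P(k)K(k)M\rho_k$. This proves the identity in \eqref{ode}, with $e_k=-4\,\mathrm I-2\,\mathrm{II}$ and
\[
\mathrm I=\sum_nP(k,n)P(k,n+k)\,u_{n+k}\,\cj{u_n},\qquad
\mathrm{II}=\sum_{n\neq0}P(k,k-n)\,V_{k-n}\,\rho_n .
\]

One of $|n|$ and $|n+k|$ is at least $|k|/2$. Hence the Cauchy--Schwarz inequality gives \eqref{rhobd} and
\[
|\mathrm I|\les|k|^2\sum_n|n||n+k||u_n||u_{n+k}|\les|k|^{3-s}.
\]

It remains to estimate $\mathrm{II}$. Since $H^s$ is an algebra, $\|\jb n^s\rho_n\|_{\ell^2}\les1$. Choose $c\in(0,1/2)$ so small that $k-n$ lies in the open first quadrant whenever $k\in\Sigma$ is large and $|n|\le c|k|$. The terms with $|n|>c|k|$ contribute
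\[
\les|k|\sum_{|n|>c|k|}|n||\rho_n||V_{k-n}|\les|k|^{2-s}\|V\|_{L^2}\les|k|^{2-s}.
\]
For the other terms, $|V_{k-n}|\les|K(k-n)||k|^{-s}$ and $|\rho_n|\les\jb n^{-s}$. Their contribution is thus bounded by a constant times $|k|^{4-s}$ times
\begin{equation}
\sum_{0<|n|\le c|k|}\frac{|K(k-n)|}{|k|^2}\,\jb n^{-s}.
\label{tail}
\end{equation}
This sum does not involve $u$. We show that it tends to zero.

First, $|K(k-n)|\les|k|^2$ uniformly in the range of summation. In Case 1 this is \eqref{K2}. In Case 2, the point $j=k-n$ is not parallel to the primitive vector $k=(p,q)$, because $0<|j-k|<|k|$. Hence
\[
1\le|pj_2-qj_1|=\big|(p-\theta q)j_2-q(j_1-\theta j_2)\big|\le o(1)+q\,\delta(j).
\]
So $\delta(j)\ges1/|k|$, and the bound follows from \eqref{Kbd}.

Second, for fixed $n\neq0$ we have $\delta(k-n)\to|n_1-\theta n_2|>0$, so that $|K(k-n)|=O(|k|)$. Since $s>2$, dominated convergence shows that \eqref{tail} tends to zero.
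\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Let $\phi\in\mathcal F_R$, and put $T=1/R$.

In Case 1, set $z=\rho_k+\dot\rho_k/\gamma_k$. By \eqref{rho1}, $z(0)=Z_k(\phi)$. By \eqref{ode}, $\dot z=\gamma_kz+e_k/\gamma_k$. Solving this equation backward from time $T$, we obtain
\[
Z_k(\phi)=e^{-\gamma_kT}z(T)-\frac1{\gamma_k}\int_0^Te^{-\gamma_kt}e_k(t)\,dt .
\]
It follows from \eqref{glow}, \eqref{rhobd} and \eqref{ode} that
\[
|k|^s|Z_k(\phi)|\les e^{-c|k|^2T}+\eps_k
\]
for some $c=c(R)>0$.

In Case 2, the number $\gamma_k^2$ may have either sign. Set $h=|\gamma_k^2|^{-1/2}$. By \eqref{glow}, $h|k|^2\to0$, and in particular $h\le T$ for large $k$. Integrating \eqref{ode} over $[0,h]$ gives
\[
\gamma_k^2\,h\,\rho_k(0)=\dot\rho_k(h)-\dot\rho_k(0)-\gamma_k^2\int_0^h\big(\rho_k(t)-\rho_k(0)\big)\,dt-\int_0^he_k(t)\,dt .
\]
Hence $|\rho_k(0)|\le3h\|\dot\rho_k\|_{L^\infty}+h^2\|e_k\|_{L^\infty}$. Here $Z_k(\phi)=\rho_k(0)$, so \eqref{rhobd} and \eqref{ode} give
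\[
|k|^s|Z_k(\phi)|\les h|k|^2+\eps_k\big(h|k|^2\big)^2 .
\]

In both cases the right-hand side tends to zero uniformly in $\phi\in\mathcal F_R$. \qed

\begin{thebibliography}{99}

\bibitem{Chi99}
H.~Chihara, \emph{The initial value problem for the elliptic-hyperbolic Davey--Stewartson equation}, J. Math. Kyoto Univ. 39 (1999), 41--66.

\bibitem{Chi02}
H.~Chihara, \emph{The initial value problem for Schr\"odinger equations on the torus}, Int. Math. Res. Not. 2002, no.~15, 789--820.

\bibitem{DS74}
A.~Davey and K.~Stewartson, \emph{On three-dimensional packets of surface waves}, Proc. Roy. Soc. London Ser. A 338 (1974), 101--110.

\bibitem{DR77}
V.~D. Djordjevic and L.~G. Redekopp, \emph{On two-dimensional packets of capillary-gravity waves}, J. Fluid Mech. 79 (1977), 703--714.

\bibitem{FI22}
R.~Feola and F.~Iandoli, \emph{Local well-posedness for the quasi-linear Hamiltonian Schr\"odinger equation on tori}, J. Math. Pures Appl. 157 (2022), 243--281.

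\bibitem{GS90}
J.-M. Ghidaglia and J.-C. Saut, \emph{On the initial value problem for the Davey--Stewartson systems}, Nonlinearity 3 (1990), 475--506.

\bibitem{Go13}
N.~Godet, \emph{A lower bound on the blow-up rate for the Davey--Stewartson system on the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 691--703.

\bibitem{Ha97}
N.~Hayashi, \emph{Local existence in time of solutions to the elliptic-hyperbolic Davey--Stewartson system without smallness condition on the data}, J. Anal. Math. 73 (1997), 133--164.

\bibitem{HH96}
N.~Hayashi and H.~Hirata, \emph{Global existence and asymptotic behaviour in time of small solutions to the elliptic-hyperbolic Davey--Stewartson system}, Nonlinearity 9 (1996), 1387--1409.

\bibitem{KPV95}
C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{On the Zakharov and Zakharov--Schulman systems}, J. Funct. Anal. 127 (1995), 204--234.

\bibitem{KT18}
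N.~Kishimoto and Y.~Tsutsumi, \emph{Ill-posedness of the third order NLS equation with Raman scattering term}, Math. Res. Lett. 25 (2018), 1447--1484.

\bibitem{KS21}
C.~Klein and J.-C. Saut, \emph{Nonlinear dispersive equations: inverse scattering and PDE methods}, Applied Mathematical Sciences 209, Springer, 2021.

\bibitem{KTz03}
H.~Koch and N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no.~26, 1449--1464.

\bibitem{KO25}
T.~Kondo and M.~Okamoto, \emph{Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus}, arXiv preprint, 2025.

\bibitem{LP93}
F.~Linares and G.~Ponce, \emph{On the Davey--Stewartson systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 523--548.

\bibitem{Po01}
M.~Poppenberg, \emph{On the local well posedness of quasilinear Schr\"odinger equations in arbitrary space dimension}, J. Differential Equations 172 (2001), 83--115.

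\bibitem{Sc80}
W.~M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Mathematics 785, Springer, 1980.

\end{thebibliography}

\end{document}
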